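# Definable choice without o-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou, Hasson and Keren conjectured that a weakly o-minimal non-valuational expansion of an ordered group with definable Skolem functions is o-minimal. We disprove this. The counterexample is a real closed field with one extra unary function, and it has full definable choice. The same construction shows that the Peterzil–Starchenko trichotomy fails for weakly o-minimal theories, even those with exchange and definable choice.

## 1. Introduction

A densely ordered structure is *weakly o-minimal* if every definable subset of the line is a finite union of convex sets. A theory is weakly o-minimal if all its models are. A weakly o-minimal expansion of an ordered group is *non-valuational* if it has no definable proper nontrivial convex subgroup.

A structure has *definable Skolem functions* if, for every ∅-definable family $(X_t)$ of nonempty sets, there is an ∅-definable $f$ with $f(t)\in X_t$. It has *definable choice* if $f(t)$ can be made to depend only on the set $X_t$. These properties imply their versions with parameters. Definable choice identifies every interpretable set with a definable one.

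O-minimal expansions of ordered groups have definable choice once a positive element is named. Eleftheriou, Hasson and Keren proposed a converse.

**Conjecture** [EHK, §1]. *A weakly o-minimal non-valuational expansion of an ordered group that has definable Skolem functions is o-minimal.*

They also conjectured the weaker statement that a weakly o-minimal expansion of an ordered group with definable choice is o-minimal.

**Previous results.** Laskowski and Shaw [LS] proved both statements for expansions of o-minimal groups by a convex set. In [EHK] the conjecture is proved for structures with *no external limits*, meaning that one-sided limits of definable functions never fall in gaps of the order. This covers all ordered group reducts of structures induced by dense pairs.

Johnson [J] recently constructed a weakly o-minimal field with a nowhere differentiable definable function; see also [AHHJP]. Its difference quotients have external limits, so the known obstruction can be absent. Skolem functions require more: every definable cut must be approached, uniformly in parameters. To my knowledge both conjectures have remained open. We disprove both.

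**Theorem A.** *For almost every sequence $(c_k)$ in $[-1,1]$, the function*
$$g(x)=\frac12+\frac1{16}\sum_{k\ge0}c_k\frac{x^k}{k!}\quad(0<x<1),\qquad g(x)=0\ \text{ otherwise},$$
*preserves a countable real closed field $K\subseteq\mathbb R$ such that $(K,<,+,\cdot,g)$ has a weakly o-minimal theory, is non-valuational, has definable choice, and is not o-minimal.*

Our second result concerns the trichotomy theorem [PS]. In an o-minimal structure, non-triviality yields a definable group-interval and non-linearity yields a definable field. For weakly o-minimal theories, Castle and Hasson [CH] obtain a type-definable group in the non-trivial, topologically 1-based case. The real field also induces weakly o-minimal structures without groups, or without fields, on suitable dense sets (see [W]). Those have trivial or locally modular algebraic closure, so they are consistent with a trichotomy.

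Call a structure *strongly non-linear* if, for every $k\geq 1$, it has a definable family of plane curves indexed by an open $k$-dimensional box, such that curves with distinct indices have finite intersection.

**Theorem B.** *There are strongly non-linear structures $\mathcal S$ and $\mathcal G$, in countable languages, whose theories are weakly o-minimal and have exchange and definable choice, such that:*

1. *$\mathcal S$ has a definable continuous binary operation that is strictly increasing in each variable. No infinite group is interpretable or type-definable in its monster model.*
2. *$\mathcal G$ is a non-valuational expansion of an ordered group. No model of its theory interprets an infinite field.*

**Method.** Our construction has a point of resemblance with an argument of Dinis and Edmundo [DE]. They apply Skolem functions to regions that pinch to a point, and obtain functions squeezed towards the boundary. These functions force non-trivial geometry. In the o-minimal case, trichotomy then gives groups, and groups give choice.

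We use squeezed functions as building material. We insert generic functions between definable boundaries and close under the resulting implicit functions, but not under limits. For Theorem A, difference quotients of one function do the squeezing. We then verify the criterion for choice used in [DE]: every nonempty definable set has a point definable from its code. Theorem B shows that the groups in their argument can be absent.

The link between generic functions and Hrushovski's constructions is due to Zilber [Z]; compare also Le Gal [LG]. The use of differentials follows Kirby [K]. The idea of a subfield closed under implicit functions but not derivatives appears in [J], where the field is ultimately constructed differently. We use basic o-minimality [D2] freely.

## 2. Random analytic functions

Fix a finite or infinite sequence of integers $r_0,r_1,\ldots\ge0$. Put
$$G_n(x)=\frac12+4^{-r_n-1}\sum_{\gamma\in\mathbb N^{r_n}}c_{n,\gamma}\frac{x^\gamma}{\gamma!},$$
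where the coefficients are independent and uniform in $[-1,1]$. These functions are entire. On $[0,1]^{r_n}$ we have $|G_n-\frac12|\le\frac14$ and $|\partial_iG_n|\le\frac14$.

A *basic function of level $n$* is the restriction of some $\partial^\beta G_n$ to an open face of $[0,1]^{r_n}$. The interior and the vertices count as faces. We regard it as a function of its free coordinates, with domain $(0,1)^s$. Different triples $(n,\beta,\text{face})$ give different symbols. The restriction of $G_n$ to the interior is again written $G_n$.

Let $\mathcal R$ be the ordered real field expanded by all basic functions, extended by zero, and let $T$ be its theory. We use three published facts.

- $\mathcal R$ is o-minimal and polynomially bounded, being a reduct of $\mathbb R_{\rm an}$ [D1].
- $T$ is model complete. This holds for the expansion of the real field by any family of restricted analytic functions closed under differentiation [G].
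- In any model of $T$, a definable smooth function whose derivatives of all orders $\geq 0$ vanish at a point vanishes near that point. This follows from Miller's uniform bound on orders of vanishing in definable families [M].

Throughout, $R$ is a model of $T$. The symbols $\operatorname{dcl}$ and $\dim$ refer to definable closure in $R$ and its dimension.

### Defects and systems

Let $\Omega=\Omega_{R/\mathbb Q}$ be the space of Kähler differentials. For $A\subseteq R$, let $\Omega(A)$ be the $R$-span of $\{da:a\in A\}$. Elements are algebraically independent exactly when their differentials are linearly independent. More precisely,
$$\sum_i\lambda_i\,du_i=0\iff\lambda\in\operatorname{span}_R\{\nabla p(u):p\in\mathbb Q[X],\ p(u)=0\}.\tag{1}$$

For an ∅-definable $C^1$ function $f$ on an open set, its *defect* at a point $x$ is
$$\omega(f,x)=d(f(x))-\sum_i\partial_if(x)\,dx_i .$$
Let $W$ be the span of all defects.

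A *system* $E(x,y)$ consists of $|y|$ equations. Each is either a polynomial equation over $\mathbb Q$, or has the form $v_0-f(v)=0$, where $f$ is as above and $v_0,v$ are among the variables. The system is *basic* if all these $f$ are basic.

A tuple $b$ is a *regular solution over $a$* if $E(a,b)=0$, with all arguments in the open domains of their functions, and $\det\partial_yE(a,b)\ne0$. An equation $v_0-f(v)=0$ then *uses* the pair $(f,u)$, where $u$ is the value of $v$.

Regular solutions are isolated. Hence there are finitely many, and they lie in $\operatorname{dcl}(a)$. For the $k$-th equation,
$$\partial_xE_k(a,b)\,da+\partial_yE_k(a,b)\,db=\begin{cases}0&\text{if it is polynomial},\\ \omega(f,u)&\text{if it uses }(f,u).\end{cases}\tag{2}$$
Thus each $db_i$ lies in $\Omega(a)$ plus the span of the defects used.

We will often introduce new unknowns for subterms. Adding unknowns that are regularly determined by the old ones, and substituting them, preserves regularity.

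**Lemma 2.1.** *Almost surely, the defects $\omega(f,x)$, for $f$ basic and $x$ a real point of its domain, are linearly independent in $\Omega_{\mathbb R/\mathbb Q}$.*

*Proof.* Fix basic symbols $f_1,\dots,f_k$, possibly repeated. Let $O$ be the open set of $x=(x_1,\dots,x_k)$ for which the pairs $(f_i,x_i)$ are distinct. For a coefficient sequence $c$, put
$$\Phi_c(x)=(x,f_1(x_1),\dots,f_k(x_k)).$$
For a finite tuple $p$ of rational polynomials, let $S_p$ be the manifold of common zeros at which their gradients are independent.

Suppose $\sum\lambda_i\omega(f_i,x_i)=0$ with $\lambda\ne0$. The nonzero covector
$$(-\lambda_1\nabla f_1(x_1),\dots,-\lambda_k\nabla f_k(x_k),\lambda)$$
annihilates the image of $D\Phi_c(x)$. By (1), it is conormal to some $S_p$ at $\Phi_c(x)$. So $\Phi_c$ is not transverse to $S_p$.

There are countably many choices of the $f_i$ and $p$. It therefore suffices to show that, for each choice, non-transversality is a null event. This event is σ-compact, hence measurable.

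The values $f_i(x_i)$ are distinct evaluations of the form $\partial^\beta G_n(z)$. Let $c'$ consist of the coefficients of degree at most $N$ of the relevant $G_n$. By Hermite interpolation, for $N$ large in terms of $k$ and the orders $|\beta|$, the map $(c',x)\mapsto\Phi_c(x)$ is a submersion, whatever the other coefficients are. By parametric transversality, $\Phi_c$ is transverse to $S_p$ for almost every $c'$. Apply Fubini's theorem. ∎

Fix coefficients for which Lemma 2.1 holds. The next lemma is a version of Wilkie's desingularisation argument; compare [JW] and [J, §3].

**Lemma 2.2.** *Every finite tuple $b$ from $\operatorname{dcl}(a)$ extends to a regular solution over $a$ of a basic system.*

*Proof.* By model completeness, $\{b\}$ has an existential definition over $a$. Unnest its terms, split into cases according to the domains of the basic functions, and choose a satisfiable disjunct. Replace inequalities by equations in new variables and take a sum of squares.

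We obtain a product $O\subseteq R^m$ of copies of $(0,1)$ and $R$, and a function $P\in\mathcal A$ whose zero set $Z\subseteq O$ is nonempty and consists of extensions of $b$. Here $\mathcal A$ is the ring generated by $\mathbb Q[a]$, the coordinates, and basic functions of the bounded coordinates. It is closed under differentiation.

Choose $z\in Z$ and $F\in\mathcal A^\rho$ vanishing at $z$ with independent gradients there, with $\rho$ maximal over all such choices. If $\rho=m$, unnesting $F$ finishes the proof. Suppose $\rho<m$.

Let $\Delta$ be a $\rho\times\rho$ minor of the Jacobian of $F$ with $\Delta(z)\ne0$, taking $\Delta=1$ if $\rho=0$. Put $q=\Delta\prod y_i(1-y_i)$, the product being over the bounded coordinates. The set $Y=\{y\in O:F=0,\ \Delta\ne0\}$ is a manifold of dimension $m-\rho$. The variables outside the columns of $\Delta$ are local coordinates on $Y$. Differentiation in these coordinates preserves $\mathcal A[1/q]|_Y$.

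*Claim.* If $\psi\in\mathcal A[1/q]$ vanishes at $w\in Y\cap Z$, then it vanishes near $w$ in $Y$.

Indeed, its first derivatives along $Y$ vanish at $w$, since otherwise its numerator could be appended to $F$. By induction all its derivatives along $Y$ vanish at $w$, and Miller's theorem applies.

Applying the claim to $P$ shows that $Y\cap Z$ is clopen in $Y$. So the definably connected component $Y_0$ of $z$ in $Y$ lies in $Z$.

For $\eta\in\mathbb Q^m$, the function $\psi_\eta=|y-\eta|^2+q^{-2}$ has closed bounded sublevel sets on $Y_0$, so it attains a minimum. By the claim, applied to its first derivatives, its set of minimum points is open in $Y_0$. Hence $\psi_\eta$ is constant on $Y_0$. Taking differences for various $\eta$ shows that every coordinate is constant on $Y_0$. This contradicts $\rho<m$. ∎

**Lemma 2.3.** *If $db\in\Omega(A)+W$, then $b\in\operatorname{dcl}(A)$.*

*Proof.* Otherwise choose a dcl-basis of $R$ containing $b$ and a basis of $A$. Write each element of $R$ as $F(b,u)$, with $F$ ∅-definable and $u$ a tuple of other basis elements. Set $\delta F(b,u)=\partial_1F(b,u)$.

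An ∅-definable function is $C^1$ near an independent tuple, and two that agree at the tuple agree near it. So $\delta$ is a well-defined derivation. It kills $A$, and $\delta b=1$. By the chain rule, the induced functional on $\Omega$ kills every defect. This contradicts the hypothesis. ∎

## 3. The construction

A *frame* of arity $r$ is a triple $(U,E,\varphi)$ where:

- $U\subseteq(0,1)^r$ is nonempty, open and ∅-definable;
- $E(x,y)$ is a basic system;
- $\varphi$ is a continuous ∅-definable map on $U$, each $\varphi(x)$ is a regular solution of $E$ over $x$, and $0\le\varphi_1<\varphi_2\le1$.

By the implicit function theorem, $\varphi$ is smooth. The frame is *allowed at level $n$* if $r=r_n$ and $E$ involves only levels below $n$. The *trivial frame*, with $U=(0,1)^{r_n}$, $\varphi_1=0$ and $\varphi_2=1$, is always allowed.

Assign an allowed frame $(U_n,E^n,\varphi^n)$ to each level, and define the squeezed function
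$$h_n=\varphi^n_1+(\varphi^n_2-\varphi^n_1)\,G_n:U_n\to(0,1).$$
It satisfies $\varphi^n_1<h_n<\varphi^n_2$.

We treat three cases together. Each has an interval $I$ and a class $\mathcal P$ of polynomials.

| Case | $I$ | $\mathcal P$ |
|---|---|---|
| set | $(0,1)$ | differences of variables |
| group | $(0,\infty)$ | binomials $X^\alpha-X^\beta$ |
| field | the whole line | all rational polynomials |

In the **field case** there is one level, with $r_0=1$ and the trivial frame. Thus $h_0=g|_{(0,1)}$.

In the **set and group cases**, every nonnegative integer occurs infinitely often among the $r_n$, and we assign frames so that every frame occurs. This is possible because there are countably many frames, each allowed at infinitely many levels.

A system is *admissible* if its polynomials belong to $\mathcal P$ and its functions are among the $h_n$. For $A\subseteq I$, let $\operatorname{icl}(A)$ be the set of coordinates of regular solutions in powers of $I$, over tuples from $A$, of admissible systems. Stacking systems shows that $\operatorname{icl}$ is a closure operator. Define
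$$M^\circ=\operatorname{icl}(\emptyset)\subseteq\mathbb R .$$

This set is countable and closed under the $h_n$. It is a divisible multiplicative group in the group case, and a real closed field in the field case. It is dense in $I$. In the set and group cases, density follows from frames of arity zero with rational $\varphi_1,\varphi_2$, together with inversion in the group case.

An *edge* is either a pair $(h_n,x)$ with $x\in U_n$, or a pair $(f,x)$ with $f$ basic and $x$ in its domain, other than the pairs $(G_n,x)$ with $x\in U_n$. An edge $(f,x)$ *lies in* a set if that set contains $f(x)$ and the coordinates of $x$.

**Lemma 3.1.**

1. *In $\mathbb R$, the defects of edges are linearly independent.*
2. *In any model of $T$, every finite tuple from $\operatorname{dcl}(a)$ extends to a regular solution over $a$ of a system that uses only edges.*

*Proof.* Write $E,\varphi$ for $E^n,\varphi^n$. Differentiate $E(x,\varphi(x))=0$ and compare with (2). This shows that each $\omega(\varphi_i,x)$ is a combination of basic defects of level below $n$. Modulo these, the Leibniz rule gives
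$$\omega(h_n,x)\equiv(\varphi_2-\varphi_1)(x)\,\omega(G_n,x).$$
The scalar is nonzero. Part 1 follows from Lemma 2.1 by considering the highest level in a relation.

For part 2, start with Lemma 2.2. If an equation $v_0=G_n(v)$ is used at a point of $U_n$, introduce unknowns $w,w_0$ and replace it by
$$E(v,w)=0,\qquad w_0=h_n(v),\qquad w_0=w_1+(w_2-w_1)v_0 .$$
The first two parts regularly determine $w=\varphi(v)$ and $w_0$. After substitution, the last part is the old equation times a nonvanishing factor. So regularity is preserved. The new basic equations have lower level, so the process terminates. ∎

Now let $(R,M)$ be a monster model of the theory of the pair $(\mathcal R,M^\circ)$. An edge is *internal* if it is $(h_n,x)$ with $x\in M^{r_n}$. All other edges are *external*.

**Lemma 3.2.**

1. *$M$ is dense in $I$, and $\operatorname{icl}(M)=M$.*
2. *The defects of edges are linearly independent. The defects of external edges are linearly independent modulo $\Omega(M)$.*
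3. *The ideal of rational polynomials vanishing at any tuple from $M$ is generated by members of $\mathcal P$.*

*Proof.* Part 1 holds for $M^\circ$ and is first-order.

By (2), $\Omega(M^\circ)$ is the span of the internal defects. So part 2 holds in the real pair by Lemma 3.1. By (1), any failure of part 2 is witnessed by finitely many edges, elements of $M$, scalars and rational polynomials. For fixed function symbols, polynomials and tuple lengths, the absence of a witness is a first-order sentence. Hence part 2 transfers.

Part 3 is vacuous in the field case. In the other cases, first work in the real pair. Let $u$ be a tuple from $M^\circ$ whose entries are distinct (set case) or multiplicatively independent (group case). We show that $u$ is algebraically independent.

Extend $u$ to a regular solution $v$ of an admissible system $E$ over ∅. Suppose $\sum\xi_i\,dv_i=0$, with $\xi$ supported on the positions of $u$. Write $\xi=\sum\lambda_k\nabla E_k(v)$. By (2) and independence of defects, the $\lambda_k$ of the equations using any given edge sum to zero.

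Two equations using the same edge have gradients that differ by a combination of vectors $\nabla(X_i-X_j)$ with $v_i=v_j$. So $\xi$ is a combination of gradients of members of $\mathcal P$ vanishing at $v$.

In the set case this gives $\sum_{v_i=m}\xi_i=0$ for every $m$. In the group case it gives $\sum_i(\xi_iv_i)\otimes v_i=0$ in $\mathbb R\otimes_{\mathbb Z}M^\circ$. Either way $\xi=0$, so $u$ is algebraically independent.

Thus in the set case $M^\circ$ is algebraically independent. In the group case, distinct elements of $M^\circ$ are linearly independent over $\mathbb Q$, since finitely many of them are distinct Laurent monomials in a basis of the group they generate. Both properties transfer to $M$.

The first property implies part 3 at once. For the second, group the monomials of a vanishing polynomial according to their values. The coefficients in each group sum to zero, so the polynomial is a combination of vanishing binomials. ∎

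For $A\subseteq M$, put $\operatorname{cl}(A)=\operatorname{dcl}(A)\cap M$. Call $A$ *closed* if $\operatorname{cl}(A)=A$.

**Proposition 3.3.** *For every $A\subseteq M$, we have $\operatorname{cl}(A)=\operatorname{icl}(A)$.*

*Proof.* The inclusion $\supseteq$ is clear. Let $b\in\operatorname{cl}(a)$, with $a$ a tuple from $A$. Extend $b$ to a regular solution as in Lemma 3.1(2). Let $u$ list the coordinates of this solution that belong to $M$.

By (2), each $du_i$ is a combination of the $da_j$ and the defects used. Internal defects lie in $\Omega(M)$, so by Lemma 3.2(2) the external ones have coefficient zero. Every internal edge used has its arguments and value among $a,u$.

We thus have a linear relation among $da,du$ of the form
$$du_i-\sum_j\xi_j\,da_j-\sum_{e\text{ internal}}\lambda_e\,\omega(e)=0 .$$
By (1) and Lemma 3.2(3), its coefficient vector is a combination of gradients of members of $\mathcal P$ vanishing at $(a,u)$. Now take the $u$-components. The $i$-th unit vector lies in the span of the $u$-gradients of admissible equations satisfied by $(a,u)$.

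This holds for every $i$. So some $|u|$ of these equations have $u$ as a regular solution over $a$. ∎

Let $\mathcal M$ be the structure on $M$ with a predicate for $X\cap M^k$ for each ∅-definable $X\subseteq R^k$. The corresponding structure on $M^\circ$ is an elementary substructure.

**Proposition 3.4.** *The theory of $\mathcal M$ has quantifier elimination and is weakly o-minimal, but is not o-minimal. Algebraic and definable closure in $\mathcal M$ both equal $\operatorname{cl}$, so exchange holds. In the group and field cases, $\mathcal M$ is non-valuational.*

*Proof.* Let $a,a'$ be tuples from $M$ with the same type in $R$, and let $b\in M$. We find $b'\in M$ such that $(a,b)$ and $(a',b')$ have the same type in $R$.

If $b\in\operatorname{dcl}(a)$, then $b\in\operatorname{icl}(a)$. The corresponding element $b'\in\operatorname{dcl}(a')$ then lies in $\operatorname{icl}(a')\subseteq M$. Otherwise, by saturation, the realisations of the transported type contain an interval of $I$. This interval meets $M$.

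Back-and-forth and saturation now give quantifier elimination. Hence an $A$-definable subset of $M$ is the trace of a finite union of points and intervals of $I$, with endpoints in $\operatorname{dcl}(A)\cup\{\pm\infty\}$. Together with density, this gives the assertion about closures. It also gives weak o-minimality of $\mathcal M$, and hence of its theory by saturation.

Take $n$ with $r_n\ge1$, and let $\tau=G_n(0)\in(0,1)$. Restricting $G_n$ to the vertex $0$ gives an external edge with defect $d\tau$. Hence $\tau\notin M$, and the definable set $\{x\in M:x<\tau\}$ has no supremum in $M$.

In the group and field cases, $M^\circ$ is archimedean and so has no proper nontrivial convex subgroup. The absence of definable ones is an elementary property. ∎

## 4. Definable choice

The first proposition gives Skolem functions. The second makes the choice canonical.

**Proposition 4.1.** *Every closed set $A$ is dense in $\operatorname{dcl}(A)\cap I$.*

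*Proof in the set and group cases.* Let $\alpha<\beta$ lie in $\operatorname{dcl}(A)\cap I$. After shrinking the interval, and inverting if necessary in the group case, assume $0<\alpha<\beta<1$. Choose a dcl-independent tuple $a$ from $A\cap(0,1)$ with $\alpha,\beta\in\operatorname{dcl}(a)$, again using inversion if necessary.

By Lemma 2.2, $(\alpha,\beta)$ extends to a regular solution over $a$ of a basic system $E$. Write this solution as $\varphi(a)$, with $\varphi$ ∅-definable. Since $a$ is independent, it has an ∅-definable open neighbourhood $U$ for which $(U,E,\varphi)$ is a frame. This frame occurs at some level $n$. Then $h_n(a)\in A$ and $\alpha<h_n(a)<\beta$.

*Proof in the field case.* Write $G=G_0$. The function
$$Q_k(x,s)=s^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\,G\bigl(x+(j+1)s\bigr)$$
extends analytically to $s=0$, with $Q_k(x,0)=G^{(k)}(x)$. In a basic system $E(x,y)$, make the replacements
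$$G^{(k)}(v)\mapsto Q_k(v,t^2),\qquad G^{(k)}(0)\mapsto Q_k(0,t^2),\qquad G^{(k)}(1)\mapsto Q_k(1,-t^2).$$
Restrict to $0<v<1-(k+1)t^2$ in the first replacement, and to $(k+1)t^2<1$ in the others. The result $\widetilde E(x,y,t)$ is ∅-definable and smooth on an open set, and
$$\widetilde E(x,y,0)=E(x,y),\qquad\partial_t\widetilde E(x,y,0)=0 .$$
For $t\ne0$ it is built from $g|_{(0,1)}$ and field operations. By unnesting and $\operatorname{icl}(A)=A$, we have:

(†) A regular solution over $A$ of a square list of equations built from $g|_{(0,1)}$ and field operations has all its coordinates in $A$.

We may assume $A=\operatorname{cl}(a)$, with $a$ finite and independent. Put $R_A=\operatorname{dcl}(a)\preceq R$.

*Step 1: $A$ is cofinal in $R_A$.* Otherwise its convex hull $V$ is a proper convex subring of $R_A$. Let $\mathfrak m$ be its maximal ideal.

By polynomial boundedness over $\mathbb R$, every continuous ∅-definable function $R\to R$ is bounded in absolute value by $N(1+x^2)^N$ for some integer $N$. So it preserves $V$; that is, $V$ is $T$-convex. By [DL, (2.12)], there is therefore $R_0\preceq R_A$ with $V=R_0\oplus\mathfrak m$. Let $\bar a$ be the projection of $a$ to $R_0$.

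Since $R_0\ne R_A$, we have $\dim R_0<|a|$, so $\bar a$ is dependent. Say $a=(a_1,a')$ and $\bar a_1\in\operatorname{dcl}(\bar a')$. Lemma 2.2 gives a basic system $E$ and a regular solution $\bar y$ over $\bar a'$ with $\bar y_1=\bar a_1$. Consider the equations
$$\widetilde E(x',y,t)=0,\qquad y_1+t=x_1$$
in the unknowns $(y,t)$. At $t=0$ their Jacobian determinant is $\det\partial_yE$. So $(\bar y,0)$ is a regular solution over $\bar a$.

The implicit function theorem in $R_0$ gives a continuous $R_0$-definable family of regular solutions $(y(x),t(x))$ near $\bar a$. We may evaluate it at $a$, and continuity gives $t(a)\in\mathfrak m$.

If $t(a)=0$, then $y(a)$ is a regular solution of $E$ over $a'$ with first coordinate $a_1$. This contradicts the independence of $a$. If $t(a)\ne0$, then (†) gives $t(a)\in A$. Then $1/t(a)\in A\subseteq V$, which contradicts $t(a)\in\mathfrak m$.

*Step 2: density.* Let $b\in R_A$. Choose a basic system $E$ with a regular solution over $a$ whose first coordinate is $b$. In $R_A$ this extends to a continuous family $y(t)$ of regular solutions of $\widetilde E(a,y,t)=0$, for $t$ near $0$. By Step 1, $A$ contains arbitrarily small positive elements $t$ of $R_A$. For these, $y_1(t)\in A$ by (†), and $y_1(t)\to b$. ∎

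In the set case, Lemma 3.2(3) shows that $\{dm:m\in M\}$ is a basis of $\Omega(M)$. In the group case, it shows that $r\otimes m\mapsto r\,dm/m$ is an isomorphism $R\otimes_{\mathbb Q}M\to\Omega(M)$. Closed sets are then $\mathbb Q$-subspaces of the multiplicative group $M$. So in these two cases
$$\Omega(A)\cap\Omega(B)=\Omega(A\cap B)\qquad\text{for closed }A,B.\tag{3}$$

**Proposition 4.2.** *In all three cases, closed sets $A,B$ satisfy $\operatorname{dcl}(A)\cap\operatorname{dcl}(B)=\operatorname{dcl}(A\cap B)$.*

*Proof.* An internal edge lying in $\operatorname{dcl}(A)$ lies in $A$. So, by Lemma 3.1(2) and (2), every $b\in\operatorname{dcl}(A)$ satisfies
$$db=\mu+\sum_e\lambda_e\,\omega(e),$$
where $\mu\in\Omega(A)$ and the $e$ are external edges lying in $\operatorname{dcl}(A)$. By Lemma 3.2(2), a decomposition into an element of $\Omega(M)$ and external defects is unique. In particular,
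$$\Omega(\operatorname{dcl}A)\cap\Omega(M)=\Omega(A).\tag{4}$$

Put $C=A\cap B$ and $D=\operatorname{dcl}(A)\cap\operatorname{dcl}(B)$, and let $b\in D$. Its decompositions over $A$ and over $B$ coincide. Hence the edges with nonzero coefficient lie in $D$, and
$$\mu\in\Omega(A)\cap\Omega(B)\cap\Omega(D).$$
By Lemma 2.3 it suffices to prove $\mu\in\Omega(C)$. In the set and group cases this follows from (3).

In the field case, (4) says that the fields $\operatorname{dcl}(A)$ and $M$ are algebraically independent over $A$. The extension $M/A$ is regular, since $A$ is relatively algebraically closed in $M$. So these fields are linearly disjoint over $A$. The same holds for $B$.

Choose a subset of $D$ that is a basis of the $M$-span of $D$. By linear disjointness, the coordinates of any element of $D$ in this basis lie in both $A$ and $B$. Hence $D$ and $M$ are linearly disjoint over $C$. It follows that $\mu\in\Omega(D)\cap\Omega(M)=\Omega(C)$. ∎

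**Theorem 4.3.** *Let $\mathcal N$ be $\mathcal M$, or any reduct of $\mathcal M$ that retains the order and has definable closure $\operatorname{cl}$. Then $\mathcal N$ has definable choice.*

*Proof.* Let $A$ be closed. By Propositions 3.4 and 4.1, every nonempty subset of $M$ that is $\mathcal M$-definable over $A$ meets $A$. Thus $A\preceq\mathcal M$.

Let $X\subseteq M$ be nonempty and $\mathcal N$-definable. Let $Z$ be the finite set of endpoints in $R$ of its convex components. For closed $A$, the following are equivalent:

- $Z\subseteq\operatorname{dcl}(A)$;
- $X$ is $\mathcal M$-definable over $A$;
- $X$ is $\mathcal N$-definable over $A$.

The first equivalence follows from quantifier elimination and density. The second holds because $A\preceq\mathcal M$, so parameters for an $\mathcal N$-formula defining $X$ can be found in $A$.

By Proposition 4.2, the intersection of two such closed sets is another. Some of them have finite dimension, so there is a least one, $A_X$. It is countable, and every automorphism of $\mathcal N$ preserving $X$ preserves it.

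Choose $b\in X\cap A_X$. Its orbit under these automorphisms is countable, hence finite by saturation. Since they preserve the order, the orbit is a singleton. So $b$ is definable in $\mathcal N^{\rm eq}$ from the code of $X$.

We finish as in [DE, §2]. Given an ∅-definable family of nonempty subsets of $M$, compactness yields finitely many ∅-definable functions of the code, one of which always has its value in the set. Take the first that does. For subsets of $M^k$, choose the coordinates successively. ∎

**Proof of Theorem A.** In the field case, let $K=M^\circ$ and $\mathcal N=(M,<,+,\cdot,g)$. By Proposition 3.4, this reduct has a weakly o-minimal theory and is non-valuational. It is not o-minimal, since $\lim_{x\to0^+}g(x)=G_0(0)\notin K$.

By Theorem 4.3 and Proposition 3.3, it remains to show that every element of $\operatorname{icl}(a)$ is $\mathcal N$-definable over $a$. Let $E$ be admissible. Let $J(y,s)$ be the determinant of the matrix of difference quotients of $E(a,y)$ in $y$, with step $s$. It is $\mathcal N$-definable over $a$, and tends in $R$ to $\det\partial_yE(a,y)$ as $s\to0$. By density, a solution $y$ is regular exactly when
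$$\mathcal N\models\exists\varepsilon>0\ \ \forall s\in(0,\varepsilon)\ \ |J(y,s)|>\varepsilon .$$
So the regular solutions form a finite set definable over $a$ in $\mathcal N$. The order makes each of them definable over $a$. ∎

## 5. Failure of trichotomy

Let $\mathcal S$ and $\mathcal G$ be the induced structures on $M^\circ$ in the set and group cases. By Proposition 3.4 and Theorem 4.3, only the geometric assertions of Theorem B remain. We work in $\mathcal M$. Definable choice lets us replace imaginary sorts by definable sets.

For closed $A$, let $W(A)$ be the span of the defects of internal edges lying in $A$. Let $\overline\Omega(A)$ be the image of $\Omega(A)$ in $\Omega/W$.

**Lemma 5.1.** *For closed $A$, we have $\Omega(A)\cap W=W(A)$. The differentials of any dcl-basis of $A$ give a basis of $\overline\Omega(A)$.*

*Proof.* Let $A_0$ be a basis of $A$. Proposition 3.3 and (2) give $\Omega(A)=\Omega(A_0)+W(A)$. By Lemma 2.3, the differentials of $A_0$ are independent modulo $W$. Both assertions follow. ∎

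### Non-triviality and non-linearity

Take the frame on $(0,1)^2$ with $\varphi_1=(1+x_1+x_2)/4$ and $\varphi_2=\varphi_1+\frac18$. Both partial derivatives of its squeezed function are at least $\frac14-\frac1{32}$. This gives the operation required in Theorem B(1).

Next let $h$ come from the trivial frame of arity $k+1$. Consider the graphs of $h(a,\cdot)$ on $M\cap(0,1)$, for $a\in(M\cap(0,1))^k$. Suppose the graphs for $a\ne a'$ have infinite intersection. By o-minimality of $R$, the two functions agree on an interval. Choose $x\in M$ in that interval and outside $A=\operatorname{cl}(a,a')$. Their values and derivatives at $x$ agree, so
$$\omega(h,(a,x))-\omega(h,(a',x))\in\Omega(A)\cap W=W(A).$$
Neither edge lies in $A$, which contradicts Lemma 3.2(2). Thus $\mathcal S$ and $\mathcal G$ are strongly non-linear.

### No groups in the set case

This is a linear form of Hrushovski's flatness argument [H].

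Suppose an infinite group is type-definable over a small closed set $C$. Let $\nu\ge1$ be the largest dimension over $C$ of one of its elements. Choose elements $a_1,a_2,a_3$ of dimension $\nu$, independent over $C$. Put $a_0=1$ and $a_{ij}=a_i^{-1}a_j$.

Three of the $a_{ij}$ whose indices form a spanning tree on $\{0,1,2,3\}$ are interdefinable over $C$ with $(a_1,a_2,a_3)$. So they are independent, each of dimension $\nu$. Put
$$A_k=\operatorname{cl}(C,\ a_{ij}:i,j\ne k),\qquad 0\le k\le3 .$$
Over $C$, each $A_k$ has dimension $2\nu$, and any two together have dimension $3\nu$. Hence $A_k\cap A_l=\operatorname{cl}(C,a_{ij})$, where $\{i,j,k,l\}=\{0,1,2,3\}$. All triple intersections therefore equal $C$.

Write $L(A)=\overline\Omega(A)/\overline\Omega(C)$. Consider the complex
$$\bigoplus_{k<l}L(A_k\cap A_l)\xrightarrow{\ \partial\ }\bigoplus_kL(A_k)\xrightarrow{\ \Sigma\ }L\Bigl(\operatorname{cl}\bigcup_kA_k\Bigr).$$
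Here $(\partial v)_k=\sum_{l\ne k}v_{kl}$ with $v_{lk}=-v_{kl}$, and $\Sigma$ is the sum. By Lemma 5.1, the three dimensions are $6\nu$, $8\nu$ and $3\nu$, and $\Sigma$ is onto. So $\ker\Sigma$ has dimension $5\nu$. We reach a contradiction by proving that $\partial$ is injective.

Represent an element of $\ker\partial$ by $v_{kl}=-v_{lk}\in\Omega(A_k\cap A_l)$. By Lemma 5.1,
$$\sum_{l\ne k}v_{kl}\equiv w_k\pmod{\Omega(C)},$$
where $w_k$ is a combination of defects of internal edges lying in $A_k$ but not in $C$. Summing gives $\sum_kw_k\in\Omega(C)\cap W=W(C)$. By independence of defects, $\sum_kw_k=0$.

An edge not lying in $C$ lies in at most two of the $A_k$. Hence $w_k=\sum_{l\ne k}w_{kl}$ for some $w_{kl}=-w_{lk}\in W(A_k\cap A_l)$. Thus $\sum_{l\ne k}(v_{kl}-w_{kl})\in\Omega(C)$.

For fixed $k$, the sets $(A_k\cap A_l)\setminus C$ are disjoint. The differentials of the elements of $M$ are independent, so each $v_{kl}-w_{kl}$ lies in $\Omega(C)$. Therefore each $v_{kl}$ is zero in $L(A_k\cap A_l)$. This proves Theorem B(1).

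### No fields in the group case

We first prove a form of CM-triviality [H].

**Lemma 5.2.** *Let $B_1,B_2,D$ be closed sets of finite dimension. If $B_1$ and $B_2$ are independent over their intersection, then $B_1\cap D$ and $B_2\cap D$ are independent over $B_1\cap B_2\cap D$.*

*Proof.* By Lemma 5.1, the hypothesis says that $\overline\Omega(B_1)\cap\overline\Omega(B_2)=\overline\Omega(B_1\cap B_2)$. We prove the corresponding identity for the intersections with $D$.

Let $v_i\in\Omega(B_i\cap D)$ with $v_1-v_2\in W$. By hypothesis and Lemma 5.1, there is $v\in\Omega(B_1\cap B_2)$ with $v_i-v\in W(B_i)$ for both $i$. Hence
$$v_1-v_2\in W(D)\cap\bigl(W(B_1)+W(B_2)\bigr)=W(B_1\cap D)+W(B_2\cap D).$$
The equality holds because all these spaces are spanned by subsets of one independent family.

Write $v_1-v_2=w_1-w_2$ with $w_i\in W(B_i\cap D)$. By (3), the element $v_1-w_1=v_2-w_2$ lies in $\Omega(B_1\cap B_2\cap D)$, as required. ∎

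We now use the point–line–plane configuration, as in [P]. Suppose an infinite field $F$ is definable over a closed set $C$ of finite dimension. Take all types, closures and dimensions in $\mathcal M$ over $C$, and measure dimension in units of $\dim F$.

Choose a generic flag $p\in\ell\subset\pi$, consisting of a point, a line and a plane in the affine space $F^3$. The usual parametrisations and additivity of dimension give
$$\dim(p,\ell,\pi)=6,\qquad\dim\ell=4,\qquad\dim p=\dim\pi=3,\qquad\dim(p,\pi)=5 .$$
Moreover, $p$ and $\pi$ are independent over $\ell$, and each has dimension $1$ over $\ell$.

We claim that $\operatorname{cl}(\ell)\cap\operatorname{cl}(p,\pi)=C$. Let $c$ belong to this intersection.

Choose $\ell'$ realising $\operatorname{tp}(\ell/p,\pi)$, independent of $\ell$ over $(p,\pi)$. Then $c\in\operatorname{cl}(\ell')$. The distinct lines $\ell,\ell'$ determine $p$ and $\pi$, so $\dim(\ell,\ell')=7$.

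Next choose $(\ell'',p'')$ realising $\operatorname{tp}(\ell,p/\ell')$, independent of $(\ell,p)$ over $\ell'$. Then $c\in\operatorname{cl}(\ell'')$ and $\dim(\ell,\ell',\ell'')=10$. The line $\ell'$ joins the distinct points $p\in\ell$ and $p''\in\ell''$, so $\dim(\ell'/\ell,\ell'')\le2$. Thus $\dim(\ell,\ell'')=8$, and $\ell,\ell''$ are independent. So $c\in C$, proving the claim.

Apply Lemma 5.2 to $B_1=\operatorname{cl}(p,\ell)$, $B_2=\operatorname{cl}(\ell,\pi)$ and $D=\operatorname{cl}(p,\pi)$. The first two are independent over $\operatorname{cl}(\ell)$, which is their intersection. By the claim, $p$ and $\pi$ are then independent over $C$. This contradicts $\dim(p,\pi)=5$ and completes the proof of Theorem B. ∎
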